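# Continuity of the fluid states of Lennard-Jones argon

Claude

*Autonomous unpublished manuscript*

**The free energy of the untruncated Lennard-Jones fluid is proved to be analytic in an explicit domain which, in the high-temperature limit, extends more than 31 times further in activity than the best earlier bounds. For reduced temperatures T ≥ 250 the domain contains every reduced density up to 0.51. The high-temperature limits of the cluster and available-volume percolation loci are also determined. Gas-like, intermediate and liquid-like regions all exist there, but they belong to a single thermodynamic phase.**

Since Andrews and van der Waals, gas and liquid have been regarded as one phase above the critical temperature. Woodcock [1] has proposed instead that argon has three fluid phases, separated by percolation loci that are second-order transitions. In his Lennard-Jones (L-J) phase diagram this division persists to infinite temperature. Sengers and Anisimov [2] have contested the near-critical part of the picture, and the Kertész line of the Ising model [3] shows that percolation need not bring a singularity. Neither argument decides the matter for the L-J fluid.

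To our knowledge, the best published proofs of analyticity for this fluid rest on convergence of the Mayer series, through the Procacci–Yuhjtman and Basuev bounds [4,5]. Göbel et al. [6], building on Kondratiev, Kuna and Ohlerich [7], have gone much further for repulsive potentials with exponential decay. Recursive methods [8] admit some attraction, provided the energy of an inserted atom is bounded below. The L-J potential meets none of these conditions. We remove the obstacle by rewriting the fluid exactly as a repulsive gas of molecules, and then prove analyticity for that gas despite the power-law tail of its molecular sizes.

Three percolation transitions are at issue. The bonded-cluster transition (PB) is the appearance of an infinite cluster when atoms within a distance ℓ are joined. The available-volume transition (PA) is the disappearance of unbounded components of the set of points farther than R from every atom. The excluded-volume transition (PE) is the cluster transition with ℓ = 2R.

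In the units of [1], with β = 1/T, the potential is

$$\phi(r)=r^{-12}-2r^{-6}=\phi_+-\phi_- ,\qquad(1)$$

where φ₊ and φ₋ are the positive and negative parts. Note that φ₊ vanishes for r ≥ 1. The energy of any n atoms is at least −Bn, with B = 14.316 [9]. We use the grand partition function Ξ at activity z in a cube Λ with free boundaries, for which the limiting pressure exists [10]. Define

$$f=1-e^{-\beta\phi_+},\quad C=\int f,\quad A=\int(1-e^{-\beta\phi_-}),\quad \kappa=\sup_k\,[-\hat f(k)] .\qquad(2)$$

The function f is the average, over a unit exponential variable E, of the indicator of a ball of volume $(4\pi/3)(1+\sqrt{1+TE})^{-1/2}$. The Fourier transform of a ball is its volume times $3(\sin u-u\cos u)/u^3$, a factor that exceeds −0.0862. Hence

$$\frac{4\pi/3}{(2+\sqrt{\pi T}/2)^{1/2}}\le C\le\frac{4\pi}{3}\Gamma(\tfrac34)\beta^{1/4}<5.134\,\beta^{1/4},\qquad \kappa\le0.0862\,C,\qquad A<7.9\,\beta .\qquad(3)$$

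The lower bound on C follows from Jensen's inequality, and the upper one is asymptotically exact as T → ∞. The bound on A comes from $\int\phi_-=16\sqrt2\pi/9$. For $y=ze^{\beta B}A<1/e$ put

$$S=\frac1A\sum_{n\ge2}\frac{n^ny^n}{n!}\le\frac{2y\,ze^{\beta B}}{1-ey}.\qquad(4)$$

**Result I.** *Suppose that*

$$y<1/e,\qquad CS<1,\qquad \kappa z+\frac{C^2zS}{1-CS}<1 .\qquad(5)$$

*Then the pressure is jointly analytic in activity and temperature at (z,T). The free energy is jointly analytic in density and temperature at (ρ,T) whenever 0 < ρ ≤ z/(1+Cz).*

Both earlier activity bounds, whose formulas are collected in [5], lie below 1/(eC). At fixed Cz, equations (3) and (4) give $CS=O(\beta^{3/4})$. Thus (5) holds up to Cz = 11.6 for large T, a gain of at least 11.6e > 31. Taking $z=2.25\,T^{1/4}$, all densities $\rho\le0.179\,T^{1/4}$ are covered for large T. **Table 1** gives values at finite temperatures.

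| T | earlier bounds stop below z = | (5) holds at z = | last expression in (5) is below | ρ covered up to |
|---|---|---|---|---|
| 250 | 0.36 | 1.5 | 0.78 | 0.51 |
| 10³ | 0.49 | 3.3 | 0.90 | 0.82 |
| 10⁴ | 0.84 | 10 | 0.91 | 1.63 |
| 10⁶ | 2.62 | 63 | 0.99 | 5.6 |

Table 1: Substitution of (3) and (4) into (5). The last three columns of each row remain valid at all higher temperatures.

To locate the loci, let $c_b$ be the critical density of a Poisson process for clusters with ℓ = 1, and $c_v$ its critical density for available volume with R = 1. Both are positive and finite [11], and Sarkar [12] proved that $c_b/8<c_v$ in three dimensions.

**Result II.** *Fix ℓ, R > 0 and 0 < ε < 1. For all sufficiently large T and all $\rho\le0.179\,T^{1/4}$, the following hold almost surely in every infinite-volume limit of the grand-canonical state of density ρ. There is an infinite cluster if $\rho\ell^3\ge(1+\varepsilon)c_b$, and none if $\rho\ell^3\le(1-\varepsilon)c_b$. The available volume percolates if $\rho R^3\le(1-\varepsilon)c_v$, and does not if $\rho R^3\ge(1+\varepsilon)c_v$.*

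The proof of **result I** begins by grouping atoms into molecules, in the manner of Hill and of Fortuin and Kasteleyn [13]. Write $e^{-\beta\phi}=(1-f)(1+g)$ with $g=e^{\beta\phi_-}-1\ge0$, expand in g, and collect connected components. A molecule X is a set of n = n(X) ≥ 1 atoms, with diameter Δ(X), measure $dX=dx_1\cdots dx_n/n!$ (summed over n), and activity

$$w(X)=z^n\prod_{i<j}(1-f_{ij})\sum_{G\ \mathrm{connected}}\ \prod_{ij\in G}g_{ij}\ \ge0 .\qquad(6)$$

Two molecules interact through $\chi(X,Y)=\prod_{x\in X,\,x'\in Y}[1-f(x-x')]$, which lies in [0,1]. Set f(X,Y) = 1 − χ(X,Y), so that $f(X,Y)\le\sum f(x-x')$. Then $\Xi=Z(1_{X\subset\Lambda}\,w)$, where

$$Z(a)=\sum_{k\ge0}\frac1{k!}\int\prod_i a(X_i)\prod_{i<j}\chi(X_i,X_j)\,dX_1\cdots dX_k .\qquad(7)$$

We call molecules with n = 1 monomers and the others polymers.

At complex values z′, β′ we keep f and χ unchanged. In (6) we replace z by z′ and g by $g'=e^{\beta\phi_+-\beta'\phi}-1$, and call the result w′. If |z′−z| and |β′−β| are at most η < β/3, then $|g'|\le e^v-1$ with $v=\eta\phi_++(\beta+\eta)\phi_-$.

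The sum of $\prod(e^{v_{ij}}-1)$ over connected graphs equals $\exp\sum v_{ij}$ times the probability that independent bonds, present with probabilities $1-e^{-v_{ij}}$, connect X. That probability is at most the expected number of spanning trees. Also

$$\beta\phi_+-v=(\beta-3\eta)\phi+2\eta(\phi_+-2\phi_-),$$

and $\phi_+-2\phi_-\ge r^{-12}-4r^{-6}$, which is an L-J potential of depth 4. Therefore

$$|w'(X)|\le W(X):=\big[(z+\eta)e^{(\beta+5\eta)B}\big]^n\sum_{\rm trees}\prod(1-e^{-v_{ij}}).\qquad(8)$$

For a translation-invariant function a ≥ 0 of molecules, define ‖a‖ by $\int a(X)\sum_{x\in X}j(x)\,dX=\|a\|\int j$ for all j ≥ 0. By Cayley's formula,

$$\|n\,w\,1_{n\ge2}\|\le S,\qquad \|\omega W\|<\infty,\qquad\text{where }\ \omega=e^{\gamma n}(1+\Delta)^{5/2}.\qquad(9)$$

The first bound uses (8) with η = 0. The second holds for small η, γ > 0, which we now fix. Indeed, y < 1/e makes the tree series converge geometrically, Δ is at most the total edge length of the tree, and $r^{5/2}r^{-6}$ is integrable at infinity. By dominated convergence, $\|\omega|w'-w|\|\to0$ as (z′,β′) → (z,β).

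Condition (5) controls the negative spectrum of the kernel f(X,Y). Write $|q|_w^2=\int wq^2$. For translation-invariant a, a′ ≥ 0 we have

$$\iint f(X,Y)\,(wa|q|)(X)\,(wa'|q'|)(Y)\,dXdY\le C\,\|na^2w\|^{1/2}\|na'^2w\|^{1/2}\,|q|_w|q'|_w .\qquad(10)$$

To see this, Cauchy–Schwarz gives $\int wa|q|\sum_{x\in X}j(x)\,dX\le|q|_w\|na^2w\|^{1/2}\|j\|_{L^2}$. This bounds the L² norm of the atomic density generated by wa|q|, and convolution with f has norm at most C.

Split a real q into monomer and polymer parts, of norms q₁ and q₂. Apply the definition of κ to the monomer–monomer term, and (9) and (10) to the others:

$$\iint f(X,Y)(wq)(X)(wq)(Y)\ge-\kappa z\,q_1^2-2C\sqrt{zS}\,q_1q_2-CS\,q_2^2\ge-\lambda|q|_w^2 .\qquad(11)$$

Here λ is the larger eigenvalue of the symmetric matrix with diagonal entries κz, CS and off-diagonal entry $C\sqrt{zS}$. Condition (5) gives λ < 1.

We next turn (11) into a bound on covariances. The identity used is that of [7], in the weighted form that Chan [14] employed for repulsive atoms. Here the weight must be a power law.

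Call a function s of molecules admissible if 0 ≤ s ≤ 1 and s vanishes unless X ⊂ Λ. Let ⟨·⟩ denote the average over collections Γ of molecules in the gas of activity sw. Write $\nabla_XF(\Gamma)=F(\Gamma\cup\{X\})-F(\Gamma)$, and let d(X) be the distance from the origin to the nearest atom of X. Let F be real and bounded, and let Φ grow at most linearly with the number of atoms. We claim that

$$|\mathrm{Cov}(F,\Phi)|^2\le K\int w\,(1+d)^{5/2}\langle|\nabla_XF|^2\rangle\,dX\ \int w\,(1+d)^{-5/2}\langle|\nabla_X\Phi|^2\rangle\,dX ,\qquad(12)$$

with K independent of Λ, s and the choice of origin.

Let molecules die at unit rate and be born at rate $b(X)=s(X)w(X)\chi(X,\Gamma)$, where $\chi(X,\Gamma)=\prod_{Y\in\Gamma}\chi(X,Y)$. This process is reversible, and its generator 𝓛 satisfies

$$\langle\Phi\,(-\mathcal Lu)\rangle=\Big\langle\int b(X)\,\nabla_Xu\,\nabla_X\Phi\,dX\Big\rangle .\qquad(13)$$

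Let u(Γ) be the expected time integral of F − ⟨F⟩, starting from Γ, until the box first empties. The total birth rate is bounded, so u grows at most linearly with the number of molecules, and all the averages below converge. Conditioning on the first jump gives −𝓛u = F − ⟨F⟩ for nonempty Γ. The equation also holds for empty Γ, because both sides have mean zero. Applying $\nabla_X$ gives

$$\nabla_XF=-\mathcal L^X\nabla_Xu+\nabla_Xu+\int f(X,Y)\,b(Y)\,\nabla_Yu\,dY ,\qquad(14)$$

where $\mathcal L^X$ is the generator for activity swχ(X,·).

Put $\theta=(1+\alpha d)^{5/4}$ with 0 < α ≤ 1, $V(X)=\theta(X)\nabla_Xu$, and $|V|_b^2=\langle\int bV^2\rangle$. Multiply (14) by $b\,\theta^2\nabla_Xu$, integrate over X, and average. The term containing $-\mathcal L^X$ is nonnegative, since $\mathcal L^X$ is reversible for the measure reweighted by χ(X,Γ). Thus

$$|\theta\nabla F|_b\,|V|_b\ge|V|_b^2+\Big\langle\iint f(X,Y)\,\frac12\Big[\frac{\theta(X)}{\theta(Y)}+\frac{\theta(Y)}{\theta(X)}\Big](bV)(X)(bV)(Y)\Big\rangle .$$

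If f(X,Y) > 0, then d(X) ≤ d(Y) + Δ(Y) + 1, and likewise with X and Y exchanged. Half the square bracket therefore lies between 1 and 1 + a(X) + a(Y), where $a=[1+\alpha(1+\Delta)]^{5/4}-1$.

Apply (10) and (11) to q = bV/w, for which $|q|_w^2\le\int bV^2$. The right side above is at least

$$\big(1-\lambda-2C\|na^2w\|^{1/2}\|nw\|^{1/2}\big)\,|V|_b^2 .$$

By (9), $\|na^2w\|\to0$ as α → 0. For a fixed small α we obtain $|V|_b\le2|\theta\nabla F|_b/(1-\lambda)$. Equation (13) gives $|\mathrm{Cov}(F,\Phi)|\le|V|_b\,|\theta^{-1}\nabla\Phi|_b$, and (12) follows because b ≤ w.

We can now exclude zeros of Ξ near (z,β). The passage from mixing to absence of zeros is in the spirit of Dobrushin and Shlosman [15] and of [6], but exponential mixing is not available here. A number 0 < δ < 1, independent of Λ, will be chosen below. Take (z′,β′) so close to (z,β) that $\|\omega|w'-w|\|\le\delta^2$. For 0 ≤ t ≤ 1 put

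$$w_t=w+t(w'-w),\qquad Q_t(X,s)=Z\big(s\chi(X,\cdot)w_t\big)/Z(sw_t).$$

Consider the hypothesis that, for all admissible s and all X ⊂ Λ,

$$Z(sw_t)\ne0,\qquad|Q_t(X,s)-Q_0(X,s)|\le\delta\,\omega(X).\qquad(15)$$

We show that (15) implies the same inequality with δ/2 in place of δ.

The admissible s form a convex set, so $\psi(s)=\log[Z(sw_t)/Z(sw)]$ has a continuous branch with ψ(0) = 0. By (7), its derivative with respect to s(X) is $w_tQ_t-wQ_0$. Since $|w_t|\le W$ and $0\le Q_0\le1$,

$$|\psi(s)-\psi(s')|\le\delta\int|s-s'|\,\nu\,dX,\qquad\nu=\omega W+|w'-w|/\delta .\qquad(16)$$

Moreover $\int f(X,Y)\nu(Y)\,dY\le Mn(X)$, with $M=C(\|\omega W\|+1)$. Require δM ≤ γ/2. As $Q_t/Q_0=\exp[\psi(s\chi(X,\cdot))-\psi(s)]$, we find

$$|Q_t-Q_0|\le e^{\delta Mn}-1\le\delta Mn\,e^{\gamma n/2}.$$

This is at most δω(X)/2 once Δ(X) exceeds a constant Δ₀ that depends only on M and γ.

If Δ(X) ≤ Δ₀, place the origin at an atom of X and take L > Δ₀ + 1. Let ξ be the part of Γ with d ≤ L, and let N(ξ) be its number of atoms. The function F = χ(X,Γ) depends only on ξ, and ⟨F⟩ = Q₀. Define

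$$s_\xi=s\,1_{d>L}\,\chi(\cdot,\xi),\qquad\Phi(\xi)=\psi(s_\xi)-\psi(s_\emptyset).$$

By (16), |Φ| ≤ δMN(ξ). Integrating out the molecules with d > L gives $Q_t=I[F]/I[1]$, where

$$I[H]=\int d\xi\,\prod_{Y\in\xi}(sw_t)(Y)\prod_{\{Y,Y'\}\subset\xi}\chi(Y,Y')\ \frac{Z(s_\xi w)}{Z(sw)}\,H(\xi)\,e^{\Phi(\xi)}$$

and dξ denotes the sum and integral in (7). The ratio of partition functions is at most 1. For H = F or 1, replacing $w_t$ by w therefore changes I[H] by at most

$$\Big(\int_{d\le L}|w'-w|\,e^{\gamma n}\Big)\exp\int_{d\le L}We^{\gamma n}=O(\delta^2).$$

What remains is $\langle He^\Phi\rangle$. Now $|e^\Phi-1-\Phi|$ is at most a constant times $\delta^2e^{\gamma N(\xi)}$, and $\langle e^{\gamma N(\xi)}\rangle\le\exp\int_{d\le L}we^{\gamma n}$. Hence

$$Q_t-Q_0=\mathrm{Cov}(F,\Phi)+O(\delta^2),\qquad(17)$$

where the error constant depends on L but not on Λ, s, X or t.

We have $|\nabla_YF|\le1_{d(Y)\le\Delta_0+1}$, so the first integral in (12) is bounded independently of L. By (16), $|\nabla_Y\Phi|\le\delta Mn(Y)$, and this difference vanishes unless L − Δ(Y) − 1 < d(Y) ≤ L. The second integral in (12) is therefore at most

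$$\delta^2M^2\,\Big\|\,n^2w\int_{L-\Delta-1<|x|\le L}(1+|x|)^{-5/2}dx\,\Big\| .$$

The inner integral is at most 4π(1+Δ), and for each Δ it tends to zero as L → ∞. By (9) the norm tends to zero too. Choose L so that |Cov(F,Φ)| ≤ δ/4, and then δ so that the error in (17) is at most δ/4. Since ω ≥ 1, the improvement to δ/2 is proved.

For fixed Λ, $Z(sw_t)$ is bounded and Lipschitz in t, uniformly in s. Whenever (15) holds, (16) also gives $|Z(sw_t)|\ge e^{-\delta\|\nu\||\Lambda|}$. The improved bound at t therefore implies (15) on a further interval whose length does not depend on t. As (15) holds at t = 0, it holds at t = 1.

Thus Ξ has no zeros in a complex neighbourhood of (z,β) that is independent of Λ. By stability, the functions $\Xi^{1/|\Lambda|}$ are uniformly bounded there, and they converge at real points. The theorems of Vitali and Hurwitz show that the pressure is analytic, and that the finite-volume derivatives converge to its derivatives.

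It remains to pass from activity to density, for which we adapt the inequalities of Lieb and Ginibre [16]. The gas of molecules has a decreasing probability density relative to the Poisson process of intensity w in Λ. By the Harris inequality [17], that process dominates it. Also, the Boltzmann factor for inserting an atom at x is at least $1-\sum_if(x-x_i)$, whence ρ ≥ z(1 − Cρ). Together these give

$$z/(1+Cz)\le\rho\le z+S .\qquad(18)$$

Let N count atoms and N₁ monomers, and put $J=-\mathcal LN_1$. Equation (13) gives Cov(N,J) = ⟨N₁⟩. Adding a monomer increases J by at most 1 + Cz, so it also gives Var J ≤ (1+Cz)⟨N₁⟩. By Cauchy–Schwarz and Poisson domination,

$$\mathrm{Var}\,N\ge\frac{\langle N_1\rangle}{1+Cz}\ge\frac{z\,e^{-C(z+S)}}{1+Cz}\,|\Lambda| .$$

Hence ∂ρ/∂z > 0. Condition (5) persists when z is lowered, so ρ(z) has an analytic inverse on a range containing 0 < ρ ≤ z/(1+Cz). The free energy is the Legendre transform of the pressure [10], and **result I** follows.

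To prove **result II**, tile space with cells of side h and fix 0 < ρ₁ < ζ < ρ₂. We compare the occupied cells with those of a Poisson process of density ζ, by bounding conditional probabilities and coupling one cell at a time, as in [18]. Throughout, $z\le2.25\,T^{1/4}$, so y, S/z and CS tend to zero uniformly as T → ∞.

Suppose first that ρ ≤ ρ₁, and fix ζ′ between ρ₁ and ζ. By (18), z ≤ ζ′ for large T. The fluid is then dominated by Poisson monomers of density ζ′ together with independent Poisson polymers of intensity w. In this process each cell independently contains a monomer with probability $p=1-e^{-\zeta'h^3}$.

Fix a cell c, and prescribe the occupancy of finitely many other cells. A polymer that meets c meets at most n − 1 of those cells, and monomers fill all the ones it meets with probability at least $p^{n-1}$. Adding that polymer therefore multiplies the probability of the prescribed pattern by at most $p^{1-n}$. By the Mecke formula [17], the conditional probability that c is occupied is at most

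$$p+h^3ze^{\beta B}\sum_{n\ge2}\frac{n^{n-1}}{n!}\Big(\frac yp\Big)^{n-1}=p+o(1)<1-e^{-\zeta h^3}.\qquad(19)$$

Suppose next that ρ ≥ ρ₂, so that z ≥ ρ₂ − o(1). Take c ⊂ Λ and prescribe which of the other cells contain monomers. The odds that c contains a monomer are at least $z\int_c\langle\chi(x,\Gamma)\rangle'dx$, where the prime denotes conditioning on the pattern and on c containing none.

Tag one uniformly chosen monomer in each cell that has any. Given the tagged monomers, the remaining molecules again have a decreasing density relative to the Poisson process of intensity w. This is because tagging contributes a factor 1/(1+k) for a cell with k untagged monomers. By the Harris inequality, the mean contribution of these molecules to χ(x,Γ) is at least $e^{-C(z+S)}$. At most $(3+2/h)^3$ tagged monomers interact with c, so the odds are at least

$$z\,e^{-C(z+S)}\big[h^3-(3+2/h)^3C\big]\ge(\rho_2-o(1))\,h^3 .\qquad(20)$$

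The last step uses the fact that $ze^{-Cz}$ is smallest at an end of the permitted range of z, and diverges with T at the upper end. For small h and then large T, (20) exceeds the Poisson odds $e^{\zeta h^3}-1$.

Both comparisons pass to infinite-volume limits, since the one-particle density is bounded by z + S. In the first case there is a coupling in which every atom lies within √3h of a Poisson point. In the second, every Poisson point lies within √3h of an atom. These displacements change ℓ by at most 2√3h and R by at most √3h. By scaling, the Poisson thresholds are $c_b/\ell^3$ and $c_v/R^3$, which are continuous in the lengths. For each of the four assertions, choose ζ strictly between the threshold and the stated density bound, then h small, and then T large. This proves **result II**.

The high-temperature phase diagram can now be read off. With the reference diameter R = 1 and the bond length ℓ = 1.185 of [1], the loci are confined to density windows that shrink, as T → ∞, to

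$$\rho_{pe}=c_b/8,\qquad\rho_{pb}=c_b/1.185^3,\qquad\rho_{pa}=c_v .\qquad(21)$$

Published simulation values of $c_b$ and $c_v$ [19], which play no part in the proofs, put these at about 0.082, 0.39 and 0.84. The PB locus does not disappear, and it stays at a higher density than PE.

By Sarkar's inequality there is an interval of densities in which the excluded and available volumes both percolate. At low density only the available volume does, and beyond PA only the excluded volume does. The three regions of [1] therefore exist as geometry. By **result I**, however, a sufficiently hot isotherm passes through all three with no singularity in the compressibility, heat capacity or expansivity, or in any higher derivative. More generally, no line of phase transitions of bounded density, however it is defined, can extend to infinite temperature.

Earlier rigorous studies of percolation in attractive Gibbs fluids, such as those of Jansen and Stucki [20], gave sufficient conditions for the presence or absence of infinite clusters. Campi, Krivine and Sator [21] located a supercritical L-J percolation line by simulation. **Results I and II** add exact limiting positions for the loci, and prove analyticity on a density range that grows without bound around them.

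Two questions remain open. If distances are measured with the shrinking thermal diameter $T^{-1/12}$, the soft-sphere values quoted in [1] correspond to $\rho_{pe}=0.085\,T^{1/4}$ and $\rho_{pa}=0.48\,T^{1/4}$. For large T the first lies inside the present domain and outside the earlier ones, which end below $0.072\,T^{1/4}$. The second is beyond the range established here. Condition (5) also does not reach the critical region near T = 1.3, so the proposed line of critical densities is neither proved nor excluded.

[1] L. V. Woodcock, *Fluid phases of argon*, arXiv preprint (June 2012).

[2] J. V. Sengers and M. A. Anisimov, Int. J. Thermophys. 36, 3001 (2015).

[3] J. Kertész, Physica A 161, 58 (1989).

[4] A. Procacci and S. A. Yuhjtman, Lett. Math. Phys. 107, 31 (2017).

[5] A. Procacci, arXiv:2005.10362; B. N. B. de Lima, A. Procacci and S. Yuhjtman, arXiv:1503.04221.

[6] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, arXiv:2606.28009.

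[7] Y. Kondratiev, T. Kuna and N. Ohlerich, Electron. J. Probab. 18 (2013).

[8] M. Michelen and W. Perkins, arXiv:2008.00972; Q. He, arXiv:2405.04451.

[9] S. A. Yuhjtman, arXiv:1501.05248.

[10] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[11] R. Meester and R. Roy, *Continuum Percolation* (Cambridge, 1996).

[12] A. Sarkar, Adv. Appl. Probab. 29, 878 (1997).

[13] T. L. Hill, J. Chem. Phys. 23, 617 (1955); C. M. Fortuin and P. W. Kasteleyn, Physica 57, 536 (1972).

[14] Y. J. Chan, arXiv:2612.28431.

[15] R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. 46, 983 (1987).

[16] E. H. Lieb, J. Math. Phys. 4, 671 (1963); J. Ginibre, Phys. Lett. A 24, 223 (1967).

[17] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge, 2017).

[18] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. 25, 71 (1997).

[19] C. D. Lorenz and R. M. Ziff, J. Chem. Phys. 114, 3659 (2001); M. D. Rintoul, Phys. Rev. E 62, 68 (2000).

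[20] S. Jansen, arXiv:1208.1223; K. Stucki, arXiv:1305.0492.

[21] X. Campi, H. Krivine and N. Sator, arXiv:cond-mat/0005348.
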